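# The optimal growth rate in the Liouville theorem for $V$-harmonic maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuwae, Li, Li and Sakurai proved Liouville theorems for $V$-harmonic maps into Cartan–Hadamard manifolds under $\mathrm{Ric}_V^m\ge0$ with $m\le 0$. We extend them to $m\le 1$ and find the exact admissible growth of the map, which involves an iterated logarithm. In particular, if $\mathrm{Ric}_V^\infty\ge0$, then with no condition on $V$ every $V$-harmonic map of growth $o(\sqrt{R\log\log R})$ is constant. Examples in every dimension $n\ge3$ show that the range of $m$ is optimal and that $o$ cannot be replaced by $O$.

## 1. Introduction

Let $(M,g)$ be a complete connected Riemannian manifold of dimension $n\ge2$, and let $V$ be a $C^1$ vector field on it. Put
$$L=\Delta-\langle V,\nabla\cdot\rangle,\qquad \mathrm{Ric}_V^m=\mathrm{Ric}+\tfrac12\mathcal L_Vg-\frac{V^\flat\otimes V^\flat}{m-n}.$$
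The last term is omitted for $m=\pm\infty$, and $m=n$ means $V=0$. Among the conditions $\mathrm{Ric}^m_V\ge0$ with $m\in[-\infty,1]\cup[n,\infty]$, the weakest is $\mathrm{Ric}_V^1\ge0$.

A $C^2$ map $u:M\to N$ is *$V$-harmonic* if $\tau(u)=du(V)$. Fix $p\in M$ and $o\in N$, and write
$$r=d(p,\cdot),\qquad B_R=\{r<R\},\qquad m_u(R)=\sup_{B_R}d_N(u,o).$$
Hypotheses on $Lr$ or $\nabla r$ are imposed only off $\mathrm{Cut}(p)\cup\{p\}$. We consider the condition
$$Lr\le Cr^\alpha\quad\text{on }\{r>r_0\},\text{ for some }C,r_0>0.\tag{$L_\alpha$}$$

### Previous results

Cheng [C] proved that if $\mathrm{Ric}\ge0$, then harmonic maps into Cartan–Hadamard manifolds with $m_u(R)=o(R)$ are constant. Brighton [B] treated bounded $V$-harmonic functions when $V=\nabla f$ and $\mathrm{Ric}_V^\infty\geq 0$. Chen–Jost–Qiu [CJQ] and Qiu [Q] treated maps into regular balls when $\mathrm{Ric}_V^\infty\ge0$.

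For Cartan–Hadamard targets, the strongest result I know is that of Kuwae–Li–Li–Sakurai [KLLS, Theorem 1.7 and Remark 1.8]. It assumes $\mathrm{Ric}_V^m\ge0$ with $m\in[-\infty,0]\cup[n,\infty]$. It shows that $u$ is constant under each hypothesis in the table below, together with the bound on $m_u(R)$ in the middle column.

| Hypothesis, as named in [KLLS] | [KLLS], $m\le0$ | This paper, $m\le1$ |
|---|---|---|
| (B1), that is $(L_{-1})$ | $o(R)$ | $o(R)$ |
| (B2), that is $(L_0)$ | $o(\sqrt R)$ | $o(\sqrt{R\log\log R})$ |
| (B3), that is $(L_1)$ | $o(\sqrt{\log R})$ | $o(\sqrt{\log R\,\log\log\log R})$ |
| (A1) | $o(R)$ | $o(R)$ |
| (A2), $m$ finite | $o(\sqrt R)$ | $o(R)$ |
| (A3), $m$ finite | $o(\sqrt{\log R})$ | $o(R)$ |

The conditions (A$i$) concern a majorant $|V|\le v(r)$. Condition (A1) says that $v\in L^1$, or that $\langle V,\dot\gamma\rangle\ge0$ along geodesics from $p$. Conditions (A2) and (A3) bound $\int_0^Rv$ by $\frac{n-m}4\log D(1+R)$ and $\frac{n-m}4\log D(1+R^2)$, respectively. In [KLLS], $v(R)=\sup_{B_R}|V|$. We allow any continuous majorant.

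If $\mathrm{Ric}_V^\infty\ge0$, then $(L_0)$ holds automatically, so the known rate with no condition on $V$ is $o(\sqrt R)$.

In related work, Fujitani [F] treats functions of sublinear growth for negative $m$ and bounded potential. Chen–Qiu [CQ] and Luo–Yu–Zhang [LYZ] treat heat flows and open hemispheres under $\mathrm{Ric}_V^\infty\ge0$; we do not consider those settings. Law [La] classifies drift-harmonic functions of polynomial growth on asymptotically paraboloidal manifolds.

### New results

For large $R$ define
$$G_\alpha(R)=\begin{cases}R,&\alpha=-1,\\ R^{(1-\alpha)/2}\sqrt{\log\log R},&-1<\alpha<1,\\ \sqrt{\log R\,\log\log\log R},&\alpha=1.\end{cases}$$

**Theorem A.** *Suppose that $\mathrm{Ric}_V^1\ge0$ and that $(L_\alpha)$ holds for some $\alpha\in[-1,1]$. Then every $V$-harmonic map $u$ into a Cartan–Hadamard manifold with $m_u(R)=o(G_\alpha(R))$ is constant.*

*In particular, if $\mathrm{Ric}_V^\infty\ge0$, then $m_u(R)=o(\sqrt{R\log\log R})$ suffices, with no condition on $V$.*

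**Theorem B.** *Suppose that $\mathrm{Ric}_V^1\ge0$, and let $u$ be a $V$-harmonic map into a Cartan–Hadamard manifold.*

1. *If $Lr\le b(r)$ on $\{r>r_0\}$ with $b\ge0$ continuous, then for $R>r_0$ the operator norm of $du$ satisfies*
$$\sup_{B_R}\|du\|\le\frac5R\Big(1+\int_R^{2R}b\Big)^{1/2}\operatorname{diam}u(B_{2R}).$$
2. *Suppose that $-\langle V,\nabla r\rangle\le v(r)$, where $v\ge0$ is continuous on $[0,\infty)$ and*
$$\liminf_{R\to\infty}\frac1{\log R}\int_0^Rv<\infty.$$
*If $m_u(R)=o(R)$, then $u$ is constant.*

Part 2 gives the last three rows of the table.

A *regular ball* is a geodesic ball of radius less than $\pi/(2\sqrt\kappa)$, in a complete manifold with sectional curvature at most $\kappa>0$, that does not meet the cut locus of its centre.

**Theorem C.** *Suppose that $\mathrm{Ric}_V^1\ge0$ and that the $L$-diffusion does not explode. Then every $V$-harmonic map into a regular ball, or into a bounded subset of a Cartan–Hadamard manifold, is constant.*

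This improves [KLLS, Theorem 1.9], which excludes $0<m\le1$ and assumes (A3) or (B3). Those conditions imply non-explosion [KLLS, §§2–3].

**Theorem D (optimality).** *Let $n\ge3$. In each case below there are a complete $n$-manifold, a smooth field $V=\nabla f$ with $\mathrm{Ric}_V^m\ge0$ and $(L_\alpha)$, and a nonconstant function $u$ with $Lu=0$ and the stated growth.*

1. *For any $m\in(-\infty,1]$ and $\alpha\in[-1,1]$: $m_u(R)=O(G_\alpha(R))$. If $\alpha\le0$, one can even have $\mathrm{Ric}_V^\infty\ge0$.*
2. *For any $m\in(-\infty,1]$ and $\alpha>1$: $u$ is bounded.*
3. *For any $m\in(1,n)$ and $\alpha=-1$: $u$ is bounded, and $V$ has compact support.*

Thus for $n\ge3$ the growth rate, the range of $\alpha$ and the range of $m$ in Theorem A are all optimal. I make no claim of optimality for $n=2$.

### Method

The proof in [KLLS] rests on the subharmonicity of $|du|^2$, which their Bochner argument gives for $m\le0$ but not for $0<m\le1$. We use a two-point maximum principle instead, in the tradition of Ishii–Lions [IL] and Andrews–Clutterbuck [AC]. It is the analytic form of Kendall's reflection coupling [K1].

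To reach $m=1$ we let the two points diffuse at different speeds. The speeds come from the weight $e^{f/(n-1)}$ of the comparison geometry of Wylie and Yeroshkin [W, WY]. The iterated logarithm comes from a small gain in the Lipschitz constant at each dyadic scale. The barrier in the examples is modelled on Petrovskii's barrier for the heat equation [P].

## 2. A two-point maximum principle

In Sections 2–4 we assume $\mathrm{Ric}_V^1\ge0$.

### 2.1 Comparison

Along a unit speed geodesic $\gamma:[0,\ell]\to M$ put $V_\gamma=\langle V,\dot\gamma\rangle$. Then $V_\gamma'=\frac12\mathcal L_Vg(\dot\gamma,\dot\gamma)$. For a piecewise $C^1$ function $j$ define
$$I(j)=\int_0^\ell\big((n-1)j'^2-j^2\mathrm{Ric}(\dot\gamma,\dot\gamma)\big)ds-\big[j^2V_\gamma\big]_0^\ell .$$
Writing the boundary term as an integral and completing the square gives
$$\begin{aligned}I(j)&=\int_0^\ell\big((n-1)j'^2-2jj'V_\gamma-j^2\mathrm{Ric}_V^\infty(\dot\gamma,\dot\gamma)\big)ds\\&=\int_0^\ell\Big((n-1)\Big(j'-\frac{V_\gamma\, j}{n-1}\Big)^2-j^2\mathrm{Ric}_V^1(\dot\gamma,\dot\gamma)\Big)ds.\end{aligned}\tag{1}$$

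Suppose that $\gamma$ is minimizing from $p$ to a point outside $\mathrm{Cut}(p)$, and that $j(0)=0$ and $j(\ell)=1$. Then the index lemma gives $Lr(\gamma(\ell))\le I(j)$. We record two known consequences.

First, taking $j=\min(s,1)$ in the first line of (1) gives
$$\mathrm{Ric}_V^\infty\ge0\ \Longrightarrow\ Lr\le n-1+\sup_{B_1}|V|\quad\text{on }\{r>1\}.\tag2$$

Second, suppose that $-\langle V,\nabla r\rangle\le v(r)$. Put $F(s)=\int_0^sv$ and $\sigma(s)=\int_0^se^{2F/(n-1)}$, and take
$$j(s)=\frac{\sigma(s)}{\sigma(\ell)}\exp\Big(-\frac1{n-1}\int_s^\ell V_\gamma\Big).$$
The square of the exponential factor is at most $\sigma'(\ell)/\sigma'(s)$. The second line of (1) then gives (compare [WY])
$$Lr\le(n-1)\,\sigma'(r)/\sigma(r).\tag3$$

### 2.2 Support functions

An *upper support* of $w$ at $x$ is a $C^2$ function $\tilde w\ge w$, defined near $x$, with $\tilde w(x)=w(x)$. We say that $Lw\le\lambda$ at $x$ *in the support sense* if for each $\varepsilon>0$ there is an upper support with $L\tilde w(x)\le\lambda+\varepsilon$. We add "$|\nabla w|\le\theta$" if these supports can be chosen with $|\nabla\tilde w(x)|\le\theta$.

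The following is a form of Calabi's trick.

**Lemma 1.** *Suppose that $Lr\le b(r)$ on $\{r>r_0\}\setminus\mathrm{Cut}(p)$, with $b$ continuous. Let $\eta$ be $C^2$ and nondecreasing. Then, in the support sense on all of $\{r>r_0\}$,*
$$L\eta(r)\le\eta''(r)+b(r)\eta'(r),\qquad|\nabla\eta(r)|\le\eta'(r).$$

*Proof.* Let $\gamma:[0,\ell]\to M$ be minimizing from $p$ to $x$, and let $r_0<s<\ell$. Then $r$ is smooth near $\gamma(s)$. Extend each small $\xi\in T_xM$ to a parallel field $\xi(\cdot)$ along $\gamma$, and set
$$\tilde r(\exp_x\xi)=r(\exp\xi(s))+\mathrm{Length}\big(\exp\xi(\cdot)|_{[s,\ell]}\big).$$
This is an upper support of $r$ at $x$. By the variation formulas,
$$\nabla\tilde r(x)=\dot\gamma(\ell),\qquad\Delta\tilde r(x)=\Delta r(\gamma(s))-\int_s^\ell\mathrm{Ric}(\dot\gamma,\dot\gamma).$$
So $L\tilde r(x)\le b(\ell)+o(1)$ as $s\uparrow\ell$. The functions $\eta(\tilde r)$ are the required supports. ∎

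### 2.3 The two-point lemma

Let the target $N$ carry a continuous function $\Phi:N\times N\to[0,\infty)$ that vanishes exactly on the diagonal and is $C^2$ with nonnegative Hessian off the diagonal. We use two cases.

* If $N$ is Cartan–Hadamard, we take $\Phi=d_N$.
* If $N$ is a regular ball, Kendall [K2] constructed an explicit bounded function with these properties. It is also the function used in [KLLS, §8]. We need it only for Theorem C.

For a $V$-harmonic map $u:M\to N$ put
$$U(x,y)=\Phi(u(x),u(y)).$$

**Lemma 2.** *Let $\Psi(s,q)$ be $C^2$ and let $w$ be continuous. Suppose that*
$$U(x,y)-\Psi\big(d(x,y),\,w(x)+w(y)\big)$$
*has a local maximum at a point $(x_0,y_0)$ where $U>0$, $\Psi_s>0$, $\Psi_q>0$ and $\Psi_{qq}\le0$. Suppose also that $Lw\le\lambda$ and $|\nabla w|\le\theta$ in the support sense at $x_0$ and $y_0$, where $\lambda\ge0$. Then, at that point,*
$$\Psi_{ss}+2\theta|\Psi_{sq}|+\lambda\Psi_q\ge0.\tag4$$
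*If $\Psi_{sq}=0$, no bound on $\nabla w$ is needed.*

*Proof.* Since $U>0$, we have $x_0\ne y_0$. Let $\gamma:[0,\ell]\to M$ be a unit speed minimizing geodesic from $x_0$ to $y_0$. Let $E_1,\dots,E_{n-1},\dot\gamma$ be a parallel orthonormal frame along it. Set
$$j(s)=c\exp\Big(\frac1{n-1}\int_0^sV_\gamma\Big),\qquad a_0=j(0),\qquad a_1=j(\ell),$$
where $c>0$ is chosen so that $a_0+a_1=1$. By (1), $I(j)\le0$.

Define tangent vectors to $M\times M$ at $(x_0,y_0)$ by
$$X_i=(a_0E_i(0),\,a_1E_i(\ell))\quad(i<n),\qquad X_n=(-a_0\dot\gamma(0),\,a_1\dot\gamma(\ell)).$$
For a $C^2$ function $H$ near $(x_0,y_0)$ define the number
$$\mathcal AH=\sum_{i=1}^n\mathrm{Hess}\,H(X_i,X_i)-dH\big(a_0^2V(x_0),\,a_1^2V(y_0)\big).$$
If $H$ has a local maximum at $(x_0,y_0)$, then $\mathcal AH\le0$.

*The map.* By the chain rule, $\mathcal AU$ is a sum of nonnegative values of $\mathrm{Hess}\,\Phi$ plus the term
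$$d\Phi\big(a_0^2(\tau(u)-du(V))(x_0),\ a_1^2(\tau(u)-du(V))(y_0)\big),$$
which vanishes. Hence $\mathcal AU\ge0$.

*The distance.* Extend small vectors $\xi\in T_{x_0}M$ and $\eta\in T_{y_0}M$ to parallel fields along $\gamma$. Let $\tilde d(\exp_{x_0}\xi,\exp_{y_0}\eta)$ be the length of the curve
$$s\mapsto\exp_{\gamma(s)}\Big(j(s)\Big[\Big(1-\frac s\ell\Big)\frac{\xi(s)}{a_0}+\frac s\ell\,\frac{\eta(s)}{a_1}\Big]\Big),\qquad 0\le s\le\ell.$$
Then $\tilde d$ is a smooth upper support of $d$ at $(x_0,y_0)$, even if $y_0\in\mathrm{Cut}(x_0)$.

In the direction $X_i$ with $i<n$, the variation field is $jE_i$. Along the geodesic $t\mapsto\exp(tX_n)$ we have $\tilde d=\ell+t$. The first and second variation formulas therefore give
$$X_i\tilde d=0\ \ (i<n),\qquad X_n\tilde d=1,\qquad\mathcal A\tilde d=I(j)\le0.$$

*The function $w$.* Take upper supports $\tilde w_0$ at $x_0$ and $\tilde w_1$ at $y_0$, with error $\varepsilon$, and put $P(x,y)=\tilde w_0(x)+\tilde w_1(y)$. Since $a_0+a_1=1$,
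$$\mathcal AP=a_0^2L\tilde w_0(x_0)+a_1^2L\tilde w_1(y_0)\le\lambda+\varepsilon,\qquad|X_nP|\le\theta.$$

Because $\Psi_s,\Psi_q>0$, the function $U-\Psi(\tilde d,P)$ still has a local maximum at $(x_0,y_0)$. Thus
$$\begin{aligned}0\le\mathcal AU\le\mathcal A\big[\Psi(\tilde d,P)\big]&=\Psi_s\mathcal A\tilde d+\Psi_q\mathcal AP+\Psi_{ss}+2\Psi_{sq}X_nP+\Psi_{qq}\sum_i(X_iP)^2\\&\le(\lambda+\varepsilon)\Psi_q+\Psi_{ss}+2\theta|\Psi_{sq}|.\end{aligned}$$
Let $\varepsilon\to0$. ∎

**Lemma 3.** *Let $\Omega\subset M$ be open and relatively compact, and let $\lambda>0$. Let $w\in C(\overline\Omega)$ satisfy $w\ge0$, $w\ge1$ on $\partial\Omega$, and $Lw\le\lambda$ in $\Omega$ in the support sense. Put $S=\max_{\overline\Omega\times\overline\Omega}U$. Then*
$$U(x,y)\le S\big(2\sqrt\lambda\,d(x,y)+w(x)+w(y)\big)\qquad(x,y\in\overline\Omega).$$

*Proof.* The claim is trivial if $S=0$ or $d(x,y)\ge\lambda^{-1/2}$. Assume $S>0$ and put
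$$\Psi(s,q)=S(2\sqrt\lambda\,s-\lambda s^2+q).$$
Consider $U-\Psi(d,w(x)+w(y))$ on the compact set $\{(x,y)\in\overline\Omega\times\overline\Omega:d(x,y)\le\lambda^{-1/2}\}$. This function is nonpositive where $d=0$, where $d=\lambda^{-1/2}$, and where $x$ or $y$ lies in $\partial\Omega$.

A positive maximum would therefore satisfy the hypotheses of Lemma 2. But $\Psi_{sq}=0$ and $\Psi_{ss}+\lambda\Psi_q=-S\lambda<0$, which contradicts (4). So $U\le\Psi$ on this set, and the claim follows. ∎

## 3. Proofs of Theorems B and C

**Proof of Theorem B(1).** Let $A=1+\int_R^{2R}b$ and $\lambda=6A/R^2$. For small $\delta>0$ let $\phi(s)=\min\{1,(s-R)_+/\delta\}$. Define $W=0$ on $[0,R]$, and for $s\ge R$ let
$$W'(s)=\lambda\int_R^s\phi(t)\,e^{-\int_t^sb}\,dt.$$
Then $W$ is $C^2$ and nondecreasing, and $W''+bW'=\lambda\phi\le\lambda$.

Divide $[R,2R]$ into at most $A$ intervals $J_i$ with $\int_{J_i}b\le1$. By Cauchy–Schwarz,
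$$\lim_{\delta\to0}W(2R)\ge\frac\lambda{2e}\sum_i|J_i|^2\ge\frac{\lambda R^2}{2eA}=\frac3e>1.$$
So for small $\delta$, Lemmas 1 and 3 apply with $\Omega=B_{2R}$ and $w=W(r)$. For $x,y\in B_R$ they give
$$d_N(u(x),u(y))\le2\sqrt\lambda\,\operatorname{diam}u(B_{2R})\,d(x,y).$$
Since $2\sqrt6<5$, the estimate follows. ∎

**Proof of Theorem B(2).** By (3) we may take $b=(n-1)\sigma'/\sigma$. We have $\sigma(1)\ge1$ and $\sigma(R)\le Re^{2F(R)/(n-1)}$, so
$$\int_1^Rb\le(n-1)\log R+2F(R).$$
If $\int_R^{2R}b$ tended to infinity, then so would $(\log R)^{-1}\int_1^Rb$, contrary to the hypothesis on $v$. Hence $\int_{R_i}^{2R_i}b$ is bounded along some sequence $R_i\to\infty$. Applying part 1 at the radii $R_i$ gives $du=0$. ∎

**Proof of Theorem C.** Here $U$ is bounded. Fix $\lambda>0$. We claim that
$$U(x,y)\le2\sqrt\lambda\,(\sup U)\,d(x,y)\qquad(x,y\in M).$$
If $M$ is compact, this is Lemma 3 with $\Omega=M$ and $w=0$.

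Otherwise, exhaust $M$ by smooth relatively compact domains $\Omega_i$, and let $\tau_i$ be the exit time of the $L$-diffusion from $\Omega_i$. The function $w_i(x)=\mathbb E_xe^{-\lambda\tau_i}$ is the classical solution of $Lw_i=\lambda w_i$ in $\Omega_i$ with boundary value $1$. It satisfies $0\le w_i\le1$, so $Lw_i\le\lambda$. Non-explosion gives $w_i\to0$ pointwise, and Lemma 3 proves the claim.

Letting $\lambda\to0$ gives $U\equiv0$. ∎

## 4. Proof of Theorem A

We prove a more general statement.

**Proposition 4.** *Let $\rho:M\to[0,\infty)$ be continuous and proper. Suppose that, in the support sense, $L\rho\le1$ and $|\nabla\rho|\le\theta(T)$ on $\{\rho\le T\}$, where $\theta(T)=o\big(\sqrt{T/\log\log T}\big)$. Let $u$ be a $V$-harmonic map into a Cartan–Hadamard manifold such that*
$$S(T):=\operatorname{diam}u(\{\rho\le T\})=o\big(\sqrt{T\log\log T}\big).$$
*Then $u$ is constant.*

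*Proof.* Let $U(x,y)=d_N(u(x),u(y))$ and $P(x,y)=\rho(x)+\rho(y)$. Define
$$\Lambda(T)=\sup\Big\{\frac{U(x,y)}{d(x,y)}:x\ne y,\ P(x,y)\le T\Big\}.$$
Suppose that $u$ is not constant. Then $\Lambda$ is nondecreasing and eventually positive.

**Step 1: an upper bound.** On $\Omega=\{\rho<2T\}$ take $w=(\rho/T-1)_+^3$. For large $T$,
$$Lw\le\frac3T+\frac{6\,\theta(2T)^2}{T^2}\le\frac4T.$$
Since $w=0$ on $\{\rho\le T\}$, Lemma 3 gives
$$\Lambda(T)\le\frac{4S(2T)}{\sqrt T}=o\big(\sqrt{\log\log T}\big).\tag5$$

**Step 2: a gain at each scale.** We show that for all large $T$,
$$\Lambda(T/2)\le\big(1-(\log T)^{-1/2}\big)\Lambda(T).\tag6$$
Write $\Lambda=\Lambda(T)$ and $\theta=\theta(T)$, and set
$$K=\frac{\log\log T}{50},\qquad D=\sqrt{KT},\qquad k=\frac{8D}T,\qquad\beta=\frac{k^2}2.$$
Then $kD=8K$ and $\beta T=32K$. For large $T$, the hypotheses and the positive lower bound on $\Lambda$ give
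$$K\ge1,\qquad k\theta\le\tfrac14,\qquad S(T)\le\tfrac12\Lambda D.\tag7$$

Let $\psi(s)=e^{-kD}(e^{ks}-1)/(2k)$. On $[0,D]$ it satisfies
$$0<\psi'\le\tfrac12,\qquad\tfrac12e^{-kD}s\le\psi\le\tfrac12s,\qquad\psi''=k\psi',\qquad\psi\le\psi'/k.$$
Define
$$\Psi(s,q)=\Lambda\Big[\big(1+\tfrac12e^{-\beta T}\big)s-\psi(s)e^{-\beta q}\Big].$$
For $0\le s\le D$ and $q\ge0$ we have $\Psi\ge\Lambda s/2$.

We claim that $U\le\Psi(d,P)$ on the compact set $\{d\le D,\ P\le T\}$. The inequality holds in the following three cases.

* Where $d=0$, both sides vanish.
* Where $d=D$, we have $\Psi\ge\Lambda D/2\ge S(T)\ge U$.
* Where $P=T$, we have $\Psi\ge\Lambda d\ge U$.

So a positive maximum of $U-\Psi(d,P)$ would lie in the open set $\{0<d<D,\ P<T\}$. At that point $U>0$, $\Psi_s\ge\Lambda/2$, $\Psi_q>0$ and $\Psi_{qq}<0$. However,
$$\begin{aligned}\Psi_{ss}+2\theta|\Psi_{sq}|+\Psi_q&=\Lambda e^{-\beta q}\big(-\psi''+2\theta\beta\psi'+\beta\psi\big)\\&\le\Lambda e^{-\beta q}\,k\psi'\big(-1+k\theta+\tfrac12\big)<0.\end{aligned}$$
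This contradicts Lemma 2 with $\lambda=1$, and proves the claim.

Now let $P(x,y)\le T/2$. If $0<d\le D$, the claim and $K\ge1$ give
$$\frac U{\Lambda d}\le1+\tfrac12e^{-32K}-\tfrac12e^{-24K}\le1-e^{-25K}.$$
If $d>D$, then (7) gives $U/(\Lambda d)\le\frac12\le1-e^{-25K}$. Since $e^{-25K}=(\log T)^{-1/2}$, this proves (6).

**Step 3: iteration.** By (6), for all large integers $i$,
$$\log\Lambda(2^i)-\log\Lambda(2^{i-1})\ge(i\log2)^{-1/2}\ge i^{-1/2}.$$
Hence $\Lambda(2^i)\ge ce^{\sqrt i}$ for some $c>0$ and all large $i$. But (5) gives $\Lambda(2^i)=o(\sqrt{\log i})$, a contradiction. ∎

**Proof of Theorem A.** For $\alpha=-1$, apply Theorem B(1) with $b(s)=C/s$.

Let $-1<\alpha\le1$. Choose a smooth nondecreasing function $\eta$ that vanishes on $[0,r_0+1]$ and, for large $s$, equals $s^{1-\alpha}$ if $\alpha<1$ and $\log s$ if $\alpha=1$. Then $\eta''+Cs^\alpha\eta'$ is bounded above. By Lemma 1, $\rho=c\,\eta(r)$ satisfies $L\rho\le1$ for a small constant $c>0$.

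If $\alpha\ge0$, we can take $\theta(T)=O(1)$. If $\alpha<0$, we can take $\theta(T)=O(T^{-\alpha/(1-\alpha)})$, and this exponent is less than $\frac12$.

For large $T$, the set $\{\rho\le T\}$ is $\overline{B_R}$, where $T=c\,\eta(R)$. Moreover $\sqrt{T\log\log T}$ is comparable to $G_\alpha(R)$, and $S(T)\le2m_u(R)$. So Proposition 4 applies.

The last assertion of the theorem follows from (2). ∎

## 5. Proof of Theorem D

For $\alpha=-1$, part 1 is given by a linear function on $\mathbb R^n$ with $V=0$. The other examples in parts 1 and 2 are convex hypersurfaces.

### 5.1 Convex hypersurfaces

Use coordinates $(t,\zeta)$ on $\mathbb R\times\mathbb R^n$, with $\zeta=(x,z)\in\mathbb R\times\mathbb R^{n-1}$. Let $Q$ be a smooth convex function on an open half-space $\{t>t_*\}$, even in $x$, with $\min Q=0$. Assume that $\{Q\le\frac12\}$ is unbounded and that its intersection with each set $\{t\le c\}$ is compact.

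Then $\{Q\le \frac12\}$ is a closed convex set with nonempty interior that contains no line. Its boundary $M=\{Q=\frac12\}$ is a smooth, complete, connected, noncompact hypersurface.

Let $b(t)>0$ be smooth, let $f=f(t)$ satisfy $f'=-b$, and take $V=\nabla f$ on $M$. Put $M^+=M\cap\{x\ge0\}$.

**Lemma 5.** *Let $n\ge3$, and suppose that*
$$\mathrm{Hess}_\zeta Q\ge-b\,Q_t\,\mathrm{Id}\quad\text{at all points of }M.\tag8$$

1. *We have $\mathrm{Ric}\ge0$, and for $m\in[-\infty,n)$,*
$$\mathrm{Ric}_V^m\ge\Big(\frac{b^2}{n-m}-b'\Big)dt^2,\qquad Lr\le\frac{n-1}r+b(t).$$
2. *Suppose that $\underline u\not\equiv0$ is continuous on $M^+$, that $0\le\underline u\le x$, and that $\underline u$ is smooth with $L\underline u\ge0$ on $\{\underline u>0\}$. Then there is a nonconstant smooth function $u$ on $M$ with $Lu=0$ and $|u|\le|x|$.*

*Proof.* (1) Let $DQ$ be the Euclidean gradient, and let $\nu=-DQ/|DQ|$ be the inner normal, with components $\nu_t,\nu_x,\nu_z$. The second fundamental form is $\mathrm{II}=\mathrm{Hess}\,Q/|DQ|$ restricted to $TM$. Let $\kappa_i\ge0$ be its eigenvalues and $H=\sum\kappa_i$. Put $\mu=b\nu_t$.

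By (8), $\mathrm{II}\ge\mu$ on $TM\cap\ker dt$, which has dimension at least $n-1\ge2$. So at least two principal curvatures are at least $\mu$. It follows that $H-\kappa_i\ge\mu$ for every $i$.

By the Gauss equation, $\mathrm{Ric}$ has eigenvalues $\kappa_i(H-\kappa_i)$ in the principal directions. Thus $\mathrm{Ric}\ge0$ and $\mathrm{Ric}\ge\mu\,\mathrm{II}$. On $M$ we have $\mathrm{Hess}\,t=\nu_t\,\mathrm{II}$, so
$$\mathrm{Hess}\,f=-b'\,dt^2-\mu\,\mathrm{II}.$$
This gives the bound on $\mathrm{Ric}_V^m$. The bound on $Lr$ follows from $\mathrm{Ric}\ge0$ and $|V|\le b$.

(2) Since $Q$ is convex and even in $x$, we have $\nu_x\le0$ on $M^+$. Hence
$$Lx=\Delta x+b\langle\nabla t,\nabla x\rangle=\nu_x(H-\mu)\le0\quad\text{on }M^+.$$
Take regular values $c_i\to\infty$ of $t$ on $M$. Solve $Lu_i=0$ in $\Omega_i=M\cap\{t<c_i\}$ with $u_i=x$ on $\partial\Omega_i$. By uniqueness $u_i$ is odd in $x$, so it vanishes on $\{x=0\}$.

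The maximum principle gives $0\le u_i\le x$ on $\Omega_i\cap M^+$. A second application, on $\Omega_i\cap\{\underline u>0\}$, gives $u_i\ge\underline u$. By interior estimates, a subsequence converges locally smoothly to a solution $u$ with $|u|\le|x|$. This solution is odd and nonzero, hence nonconstant. ∎

We fix the smooth function $\chi$ with $\chi=0$ on $(-\infty,0]$ and $\chi'(s)=e^{s-1/s}$ for $s>0$. It satisfies $\chi''\ge\chi'\ge0$. Define $s_0>0$ by $\chi(s_0)=\frac12$, and put $c_0=\chi'(s_0)$.

### 5.2 Proof of Theorem D(1) for $-1<\alpha\le1$

**The manifold.** Let $b=t^\alpha$. Let $T=t^{1-\alpha}/(1-\alpha)$ if $\alpha<1$ and $T=\log t$ if $\alpha=1$, so that $T'=1/b$. Put
$$G(t)=\sqrt{T\log\log T},$$
which is comparable to $G_\alpha(t)$. For large $t$ the function $G$ is increasing and concave. Both $G'$ and $bG'=dG/dT$ tend to zero.

Choose $t_1$ so large that the following hold for $t>t_1-1$:

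* $G$ is increasing and concave;
* $5bG'\le\min\{1,1/(2c_0)\}$;
* $b'\le b^2/(n-m)$, if $\alpha>0$.

On $\{t>t_1-1\}$ define
$$h(t)=5\big(G(t)-G(t_1)\big)-s_0,\qquad Q=\chi(x-h(t))+\chi(-x-h(t))+\tfrac12|z|^2.$$
Then $Q$ is convex. On $\{Q\le\frac12\}$ we have $|z|\le1$ and $|x|\le h+s_0$, and hence $t\ge t_1$ and $|x|\le5G(t)$. So we are in the setting of §5.1.

Write $\chi'_\pm=\chi'(\pm x-h)$, and similarly $\chi''_\pm$. On $M$,
$$\mathrm{Hess}_\zeta Q=\mathrm{diag}(\chi_+''+\chi_-'',1,\dots,1),$$
$$-bQ_t=bh'(\chi_+'+\chi_-')\le\min\{\chi_+'+\chi_-',\,1\}.$$
Thus (8) holds, and Lemma 5 gives $\mathrm{Ric}_V^m\ge0$. If $\alpha\le0$, then $b'\le0$ and it gives $\mathrm{Ric}_V^\infty\ge0$.

Where $h>0$, at most one of $\chi'_\pm$ is nonzero. There $|Q_t|=h'|Q_x|$, so $|\nu_t|\le h'$, which tends to zero. Hence $|\nabla t|\ge\frac12$ for large $t$. Following the flow of $-\nabla t$ shows that $r\le2t+C$. Also $t\le t(p)+r$. So $r$ and $t$ are comparable at infinity, and Lemma 5(1) gives $(L_\alpha)$.

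**The subsolution.** The part $\{|x|<h(t)\}$ of $M$ is the product of a planar domain and the unit sphere $S^{n-2}$. There $L$ acts on functions of $(t,x)$ as
$$L=\partial_x^2+\partial_t^2+b\,\partial_t.$$
For large $t_2$, this part contains
$$\Sigma=M\cap\{t\ge t_2,\ 0\le x\le4G(t)\}.$$
On $\Sigma$ put
$$E=\frac{x^2}{8T}\in[0,\,2\log\log T],\qquad Y=\frac{e^E}{(\log T)^2}+\frac2{\log T},\qquad\omega=\frac1{T(\log T)^2}.$$
Direct differentiation gives
$$Y_{xx}+\frac2xY_x=\omega e^E\Big(\frac34+\frac E2\Big),\qquad bY_t=Y_T=-\omega e^E\Big(E+\frac2{\log T}\Big)-2\omega.$$

Next, $Y_{tt}=(Y_{TT}-b'Y_T)/b^2$. We have
$$|Y_T|+T|Y_{TT}|\le C(1+E)^2\omega e^E,\qquad\frac1{Tb^2}+\frac{|b'|}{b^2}\le Ct^{-1-\alpha}.$$
Since $\alpha>-1$ and $E\le2\log\log T$, it follows that $|Y_{tt}|\le\frac14\omega e^E$ on $\Sigma$ once $t_2$ is large. Therefore
$$L(xY)=x\Big(Y_{xx}+\frac2xY_x+bY_t+Y_{tt}\Big)\le x\omega\Big(e^E\big(1-\tfrac E2\big)-2\Big)\le0,$$
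because $e^E(1-E/2)\le e/2<2$.

The function $e^f$ is integrable at infinity, since $\alpha>-1$. Let
$$Z(t)=\int_t^\infty e^f\Big/\int_{t_2}^\infty e^f.$$
Then $L(xZ)=0$ on $\Sigma$, $Z(t_2)=1$, and $Z\to0$ as $t\to\infty$. Define
$$\underline u=x\,(1-Y-Z)_+\ \text{ on }\Sigma,\qquad\underline u=0\ \text{ on }M^+\setminus\Sigma.$$
We have $Y+Z>1$ where $x=4G(t)$ and where $t=t_2$, so $\underline u$ is continuous. It is positive at $x=1$ for large $t$, and it satisfies $L\underline u\ge0$ where it is positive.

Lemma 5(2) now gives a nonconstant solution of $Lu=0$ with $|u|\le|x|\le5G(t)$. Hence $m_u(R)=O(G_\alpha(R))$. ∎

### 5.3 Proof of Theorem D(2)

Let $\alpha>1$. On $\{t>-2s_0\}$ take
$$Q=\chi(-t)+\tfrac12|\zeta|^2,\qquad b=c_0^{-1}(1+\delta t)^\alpha,\qquad 0<\delta<\frac1{2s_0}.$$
Then $M$ is a capped half-cylinder contained in $\{t\ge-s_0\}$. On $M$ we have $-bQ_t=b\chi'(-t)\le1$, so (8) holds. Also
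$$b'/b^2\le 2^{1+\alpha}\alpha c_0\delta\le\frac1{n-m}$$
on $M$ for small $\delta$. Lemma 5(1) and $t\le t(p)+r$ give $\mathrm{Ric}_V^m\ge0$ and $(L_\alpha)$.

Put $Y=(t_2/t)^{(\alpha-1)/2}$. For $t\ge t_2\ge1$ we have $Y''\le C$ and $bY'\le-c\,t_2^{\alpha-1}$, with $c,C>0$ independent of $t_2$. So for large $t_2$, on the cylinder $[t_2,\infty)\times S^{n-1}$,
$$L\big(x(1-Y)\big)=x\big(-(n-1)(1-Y)-Y''-bY'\big)\ge0\qquad\text{where }x\ge0.$$
Apply Lemma 5(2) with $\underline u=x(1-Y)$ for $t\ge t_2$ and $\underline u=0$ otherwise. It gives a nonconstant solution with $|u|\le|x|\le1$. ∎

### 5.4 Proof of Theorem D(3)

Let $1<m<n$, so that $\vartheta=(n-1)/(n-m)>1$. Choose a smooth, odd, compactly supported function $a\not\equiv0$ on $\mathbb R$. Solve
$$y'=\vartheta a^2-(y+a)^2,\qquad y(0)=0.$$
The equation can be written as $y'+(2a+y)y=(\vartheta-1)a^2$. So for $t\ge0$ we have $y\ge0$, and $y>0$ beyond the support of $a$. Since also $y'\le\vartheta a^2$, the solution exists for all $t\geq 0$. By symmetry it is global and odd. For large $t$ it equals $1/(t+c)$ for some constant $c$.

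Define $\varphi>0$ and $f$ by
$$\varphi'/\varphi=y+a,\qquad\varphi(0)=1,\qquad f'=(n-1)a.$$
For large $|t|$, the function $f$ is constant and $\varphi=c_1(|t|+c)$ with $c_1>0$.

On $M=\mathbb R\times S^{n-1}$ take $g=dt^2+\varepsilon^2\varphi^2g_{S^{n-1}}$ and $V=\nabla f$. The mixed components of $\mathrm{Ric}_V^m$ vanish. In the radial direction,
$$\mathrm{Ric}_V^m(\partial_t,\partial_t)=-(n-1)\frac{\varphi''}\varphi+f''+\frac{f'^2}{n-m}=(n-1)\big(\vartheta a^2-y'-(y+a)^2\big)=0.$$
For a unit vector $e$ tangent to the sphere,
$$\mathrm{Ric}_V^m(e,e)=(n-2)\frac{\varepsilon^{-2}-\varphi'^2}{\varphi^2}-\frac{\varphi''}\varphi+\frac{f'\varphi'}\varphi.$$
This is positive for small $\varepsilon$, because $n\ge3$, $\varphi'$ is bounded, and $\varphi''$ and $f'$ have compact support.

Outside some ball $B_{R_0}$ we have $V=0$ and $\mathrm{Ric}\ge0$. The index lemma with $j=(s-R_0)_+/(\ell-R_0)$ gives $Lr\le(n-1)/(r-R_0)$ for $r>R_0$. So $(L_{-1})$ holds.

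Finally,
$$u(t)=\int_0^te^{f}\varphi^{1-n}$$
is bounded and nonconstant, and it satisfies $Lu=0$. ∎
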